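\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Logarithmic isoperimetric rates]{Logarithmic isoperimetric rates for\\ pinwheel and quaquaversal tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Radin and Sadun proved that shortest edge paths in a pinwheel tiling have asymptotically Euclidean length. We show that the worst relative error at distance $D$ lies between two negative powers of $\log D$. The previous upper bound was a negative power of $\log\log D$. The best exponent is determined up to a factor of two by the irrationality exponent of $\arctan(1/2)/\pi$. The proof applies to hypersurfaces in any dimension. In particular, the faces of a quaquaversal tiling approximate the area of every surface, and for convex bodies of size $R$ the relative excess is $O((\log R)^{-2/3})$.
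\end{abstract}

\maketitle

\section{Edge Paths and Euclidean Distance}

A path along the edges of a periodic polygonal tiling has finitely many directions at its disposal. In a typical direction it is therefore longer than a straight segment by a fixed factor, however far apart its endpoints are. The pinwheel tilings of Conway and Radin \cite{R} behave differently. Let $\Sigma$ be the union of the tile boundaries of such a tiling, and let $d_\Sigma(x,y)$ be the length of a shortest path from $x$ to $y$ within $\Sigma$. The \emph{excess} at distance $D$ is
\begin{equation}\label{eq:excess}
\varepsilon(D):=\sup\Big\{\frac{d_\Sigma(x,y)}{|x-y|}-1\;\Big|\; x,y\text{ vertices of tiles},\ |x-y|\ge D\Big\}.
\end{equation}
Radin and Sadun \cite{RS} proved that $\varepsilon(D)\to0$, and that suitable unions of tiles have an isoperimetric ratio arbitrarily close to that of a disc. Ganguly, Vavasis and Papoulia \cite{GVP} extended this \emph{isoperimetric property} to a class of planar meshes. For the wider problem of approximating Euclidean distance by graph distances, see \cite{Be,PT}.

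The theorem of Radin and Sadun comes without a rate. The first rate, and the best one known to us, is due to Cai, Chen, Du, Filtser, Pettie and Skora \cite[Thm~2.1]{Cai}, who showed that $\varepsilon(D)=O((\log\log D)^{-\xi})$ for some $\xi>0$. On the other hand, a disc of radius $D$ meets edges of only $O(\log D)$ directions, which forces a lower bound of order $(\log D)^{-2}$. There is an exponential gap between these estimates.

We prove that the true rate is polylogarithmic. Let $\mu\in[2,\infty)$ be the irrationality exponent of $\arctan(1/2)/\pi$. By Theorem~\ref{thm:pin}, every pinwheel tiling satisfies
\[
c\,(\log D)^{-2}\le\varepsilon(D)\le(\log D)^{-1/(\mu-1)+o(1)}\qquad(D\to\infty).
\]
Whatever the value of $\mu$, we also have $\varepsilon(D)=O(\log\log D/\log D)$ along an unbounded sequence of distances. The dependence on $\mu$ cannot be avoided, since no upper bound valid for all large $D$ can have an exponent beyond $2/(\mu-1)$. We do not determine the exact exponent.

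Our argument is not confined to the plane. Theorem~\ref{thm:dense} establishes the isoperimetric property, for surface area, of every self-similar tiling by one convex polytope whose facet normals are dense. This covers the quaquaversal tilings of Conway and Radin \cite{CR}, for which we know of no earlier proof. For these, Theorem~\ref{thm:qq} gives the rate $(\log R)^{-2/3}$.

Several ingredients come from earlier work. Diverting a segment onto a nearly parallel supertile edge is the basic move in \cite{RS,Cai}, and the use of $\mu$ is taken from \cite{Cai}. Gaining on a fixed proportion of every large box is a familiar device in uniform ergodic theorems \cite{LP,DL}, with a version for slightly rotated copies in \cite{FR}. The difficulty here is to keep this proportion independent of the angular tolerance. The construction in \cite{Cai} inserts one edge per step, whose relative length is exponentially small in the number of generations needed to find it. We first translate the segment by a small random amount, and then use edges from many generations at once. A second moment estimate shows that a fixed proportion of the segment can be moved onto such edges in a single step.

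Section~\ref{sec:subs} contains the setting and the second moment estimate. In Section~\ref{sec:cubes} we deform flat cubes into the skeleton of the tiling. Section~\ref{sec:area} turns these deformations into edge paths and unions of tiles. The rates for the two examples are derived in Section~\ref{sec:rates}.

\section{Substitution Tilings and Aligned Facets}\label{sec:subs}

Fix $d\ge2$ and a convex $d$-dimensional polytope $S\subset\R^d$. We assume that
\[
S=f_1(S)\cup\dots\cup f_p(S),
\]
where the pieces have disjoint interiors, and where $f_i$ is a similarity with linear part $\lambda^{-1}r_i$, for some $r_i\in O(d)$ and a common $\lambda>1$. We call these data a \emph{substitution}. A \emph{supertile of order $n\ge0$} is a set $f(S)$, together with the similarity $f$, which has ratio $\lambda^n$. For $n\ge1$ its \emph{children} are the supertiles $f\circ f_i(S)$. Supertiles of order $0$ are \emph{tiles}.

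\begin{definition}
A \emph{substitution tiling} is the first member of a sequence $(\mathcal T_n)_{n\ge0}$ of tilings of $\R^d$, such that $\mathcal T_n$ consists of supertiles of order $n$, namely the children of the members of $\mathcal T_{n+1}$. Its \emph{skeleton} $\Sigma$ is the union of all tile boundaries.
\end{definition}

From now on such a sequence is fixed, and all supertiles are taken from it. Tiles need not meet face to face. Note that every facet of every supertile lies in $\Sigma$.

We write $|A|$ for the Lebesgue measure of $A$ in the appropriate dimension. The letters $c,C$ denote positive constants which may change from line to line, while numbered constants keep their value. Unless stated otherwise, constants depend on the substitution only.

\begin{example}\label{ex:pin}
For the \emph{pinwheel tilings}, $\lambda=\sqrt5$ and $S$ is the triangle with vertices $z_1=(0,0)$, $z_2=(2,0)$ and $z_3=(0,1)$. Put
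\[
z_4=(1,0),\qquad z_5=(\tfrac65,\tfrac25),\qquad z_6=(\tfrac25,\tfrac45),\qquad z_7=(\tfrac15,\tfrac25).
\]
The five pieces are $z_5z_6z_4$, $z_7z_4z_6$, $z_6z_1z_3$, $z_5z_2z_4$ and $z_7z_4z_1$. The first two have the same handedness as $S$, and the other three have the opposite one. Every leg of every piece is parallel or perpendicular to the hypotenuse of $S$.
\end{example}

\begin{example}\label{ex:qq}
For the \emph{quaquaversal tilings}, $\lambda=2$ and $S\subset\R^3$ is the right prism of height $1$ over a triangle with sides $1,\sqrt3,2$. We need the following facts about its dissection into eight pieces, see \cite{CR,DSW}. The $r_i$ are rotations with algebraic matrix entries, one of them is the identity, and they generate a dense subgroup of $SO(3)$.
\end{example}

Let $v$ be a unit vector and $0<\varphi\le1$. A polytope is \emph{$(v,\varphi)$-aligned} if one of its facets has a unit normal $w$, inner or outer, with $|w-v|\le\varphi$. Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed in $\{1,\dots,p\}$, and consider the random nested polytopes
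\[
S_0:=S,\qquad S_i:=f_{\omega_1}\circ\dots\circ f_{\omega_i}(S).
\]

\begin{definition}
The \emph{alignment time} $N(\varphi)$ is the least integer $N$ with the following property. For every unit vector $v$, with probability at least $1/2$, at least $1/\varphi$ of the polytopes $S_0,\dots,S_{N-1}$ are $(v,\varphi)$-aligned. If there is no such integer, then $N(\varphi):=\infty$.
\end{definition}

\begin{remark}\label{rem:N}
(i) The function $N$ is non-increasing, and $N(\varphi)\ge1/\varphi$.

(ii) Choose a point uniformly in a supertile of order $n$. Up to a fixed similarity, the supertiles of orders $n,n-1,\dots,0$ containing it have the law of $S_0,\dots,S_n$.

(iii) We say that the substitution has \emph{dense normals} if the images of the unit normals of the facets of $S$, under the group generated by the $r_i$, are dense in the sphere. In that case $N(\varphi)<\infty$ for all $\varphi$. Indeed, in the compact group $O(d)$, the semigroup and the group generated by the $r_i$ have the same closure. By compactness of the sphere, there is $b$ such that for every $v$ some word of length less than $b$ produces a $(v,\varphi)$-aligned polytope. Each block of $b$ steps thus contains an aligned polytope with conditional probability at least $p^{-b}$.
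\end{remark}

Choose a point $z_F$ in the relative interior of each facet $F$ of $S$. Fix $\rho>0$ so small that $S\cap B(z_F,4\rho)$ is a half-ball for every $F$. With $w_F$ the inner unit normal, the \emph{$\varphi$-collar} of $F$ is the cylinder
\[
\{z+tw_F\mid z\in F\cap B(z_F,\rho),\ 0\le t\le\varphi\rho\}\subset S.
\]
Its volume is $c_0\varphi|S|$, with $c_0$ independent of $F$ and $\varphi$. We transport collars to supertiles by their similarities. Given $v$ and $\varphi$, we select in each aligned supertile $\tau$ one facet responsible for the alignment, and denote its $\varphi$-collar by $W(\tau)$. Thus $|W(\tau)|=c_0\varphi|\tau|$.

Although collars are thin, together they fill a proportion of space which does not depend on $\varphi$.

\begin{lemma}\label{lem:collar}
There is $c_1>0$ with the following property. Let $v$ be a unit vector, let $0<\varphi\le1$, and let $\tau_0$ be a supertile of order $n\ge N(\varphi)$. Then the collars $W(\tau)$ of the $(v,\varphi)$-aligned supertiles $\tau\subseteq\tau_0$ of order greater than $n-N(\varphi)$ cover a set of volume at least $c_1|\tau_0|$.
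\end{lemma}

\begin{proof}
Put $K:=\lceil1/\varphi\rceil$. Call a supertile $\tau$ as in the statement \emph{good} if there are at most $K$ aligned supertiles $\tau'$ with $\tau\subseteq\tau'\subseteq\tau_0$. Almost every point lies in at most $K$ good supertiles. By Remark~\ref{rem:N}~(ii), the points lying in exactly $K$ of them make up at least half of $\tau_0$. Hence $Z:=\sum_{\tau\text{ good}}1_{W(\tau)}$ satisfies
\begin{equation}\label{eq:first}
\int Z=c_0\varphi\sum_{\tau\text{ good}}|\tau|\ge\frac{c_0}2|\tau_0|.
\end{equation}
We claim that every good $\tau$ satisfies
\begin{equation}\label{eq:overlap}
\sum_{\tau'\subseteq\tau,\ \tau'\text{ good}}|W(\tau)\cap W(\tau')|\le C\varphi|\tau|.
\end{equation}
Let $j$ be the order of $\tau$, and define the integer $h\ge0$ by $\lambda^{-h-1}<\varphi\le\lambda^{-h}$. For $0\le i\le\min\{h,j\}$, the cylinder $W(\tau)$ has radius $\rho\lambda^j$ and height at most $\rho\lambda^{j-i}$. The supertiles of order $j-i$ meeting it therefore have total volume at most $C\lambda^{-i}|\tau|$. Their contribution to \eqref{eq:overlap} is at most $C\varphi\lambda^{-i}|\tau|$, which sums over $i$ to at most $C\varphi|\tau|$.

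Every other $\tau'$ which contributes lies in a supertile $\tau''$ of order $j-h$ meeting $W(\tau)$. As just seen, these $\tau''$ have total volume at most $C\varphi|\tau|$. Within each of them,
\[
\sum_{\tau'\subseteq\tau'',\ \tau'\text{ good}}|W(\tau')|\le c_0\varphi K|\tau''|\le2c_0|\tau''|.
\]
This proves \eqref{eq:overlap}.

Two supertiles are nested or have disjoint interiors. Summing \eqref{eq:overlap} over $\tau$ thus gives $\int Z^2\le C\int Z$. By the Cauchy--Schwarz inequality and \eqref{eq:first},
\[
|\{Z>0\}|\ge\frac{(\int Z)^2}{\int Z^2}\ge c_1|\tau_0|.\qedhere
\]
\end{proof}

\section{Deforming Cubes into the Skeleton}\label{sec:cubes}

In this section we use an arbitrary orthonormal coordinate system $\R^d=\R^{d-1}\times\R$. No constant depends on this choice. A \emph{cube} is a closed axis-parallel cube $Q\subset\R^{d-1}$, and $tQ$ is the concentric cube with $t$ times its side length. Piecewise affine functions are understood to be continuous, with finitely many polyhedral pieces.

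\begin{lemma}\label{lem:step}
There are $\varphi_0,c_2\in(0,1)$ and $C_2\ge1$ with the following property. Let $0<\varphi\le\varphi_0$ and $0<\eta\le1$, and let $k$ be an integer with
\[
k\ge C_2\,\lambda^{N(\varphi)}/(\varphi\eta).
\]
Let $Q$ be a cube of side $\ell\ge k$, divided into $k^{d-1}$ equal subcubes, and let $a$ be an affine function with $|\nabla a|\le1$. Then there is a piecewise affine function $g:Q\to\R$ such that
\begin{itemize}
\item[i)] $g=a$ on $\partial Q$, and $|\nabla g-\nabla a|\le C_2\varphi$ almost everywhere,
\item[ii)] over a proportion at least $c_2$ of the subcubes, the graph of $g$ lies in $\Sigma$,
\item[iii)] $g$ is affine on each subcube, except for a proportion at most $\eta$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v$ be the upward unit normal of the graph of $a$. Alignment and collars refer to $(v,\varphi)$, and we write $N=N(\varphi)$.

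We first choose a vertical shift. Consider the slab
\[
\Omega:=\{(x,a(x)+s)\mid x\in\tfrac14Q,\ 0\le s\le\varphi\ell\},
\]
and let $n$ be the largest integer with $\lambda^n\diam S\le\varphi\ell/100$. Since $\ell\ge k$, we have $n\ge N$ if $C_2$ is large enough. A supertile of order $n$ is contained in $\Omega$ as soon as it meets the part of $\Omega$ where $x\in\frac18Q$ and $\frac14\varphi\ell\le s\le\frac34\varphi\ell$. So the supertiles of order $n$ inside $\Omega$ have total volume at least $2^{-d}|\Omega|$. Apply Lemma~\ref{lem:collar} to each of them. By Fubini's theorem, there are $s\in[0,\varphi\ell]$ and $X\subseteq\frac14Q$ with $|X|\ge c|Q|$, such that for every $x\in X$ the point $(x,a(x)+s)$ lies in the collar of an aligned supertile of some order $j=j(x)\in(n-N,n]$. Set
\[
g_0:=a+\min\{s,\,4\varphi\dist(\cdot,\partial Q)\}.
\]
Then $g_0=a$ on $\partial Q$ and $g_0=a+s$ on $\frac12Q$.

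Next we describe the facets near this plateau. Fix $x\in X$, let $F$ be the facet belonging to its collar, and put $r:=\rho\lambda^{j(x)}$. The point $(x,a(x)+s)$ is within distance $\varphi r$ of a point $z\in F$ such that $F$ contains the $(d-1)$-dimensional ball of radius $3r$ about $z$. The last coordinate of $v$ is at least $1/\sqrt2$. For $\varphi_0$ small, the hyperplane of $F$ is therefore the graph of an affine function $b_x$ with
\[
|\nabla b_x-\nabla a|\le C\varphi\le1,\qquad|b_x(x)-a(x)-s|\le C\varphi r.
\]
Let $Q_x$ be the cube with centre $x$ and side $\sigma_x:=r/\sqrt d$. As $r\le\ell/100$, it lies in $\frac12Q$. For $y\in Q_x$ we have $|(y,b_x(y))-z|\le\sqrt5\,r/2+C\varphi r<3r$. Hence the graph of $b_x$ over $Q_x$ lies in $F\subset\Sigma$. Moreover, there is a constant $C_1$ such that
\begin{equation}\label{eq:close}
|b_x-g_0|\le C_1\varphi\sigma_x\ \text{ on }Q_x,\qquad\text{and}\qquad\sigma_x\ge c\,\varphi\ell\lambda^{-N}.
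\end{equation}

By the Vitali covering lemma, we can select pairwise disjoint cubes $Q_x$ whose dilates $5Q_x$ cover $X$. They are finite in number, and their total measure is at least $c|Q|$. Outside of them put $g:=g_0$. On a selected cube put
\[
g:=g_0+\max\{-u_x,\,\min\{b_x-g_0,\,u_x\}\},\qquad u_x:=4C_1\varphi\dist(\cdot,\partial Q_x).
\]
Then $g$ is piecewise affine and satisfies i). By \eqref{eq:close}, we have $g=b_x$ on $\frac12Q_x$.

It remains to count subcubes. By \eqref{eq:close} and the assumption on $k$, their side $\ell/k$ is at most $C\eta\sigma_x/C_2$ for every $x\in X$, where $C$ does not depend on $C_2$. For $C_2$ large, the subcubes contained in $\frac12Q_x$ thus cover at least half of it, which gives ii). The function $g$ is locally affine away from boundedly many hyperplane sections of $Q$, and boundedly many hyperplane sections of each selected $Q_x$, including its faces. The subcubes meeting these sections have total measure at most
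\[
\frac Ck|Q|+C\sum_{Q_x\text{ selected}}\frac{\ell}{k\sigma_x}|Q_x|\le\frac{C\eta}{C_2}|Q|.
\]
This gives iii) for $C_2$ large.
\end{proof}

We now iterate the lemma with a slowly increasing tolerance. For small $\varphi>0$ define
\begin{equation}\label{eq:L}
T(\varphi):=\Big\lceil\frac2{c_2}\log\frac1\varphi\Big\rceil,\qquad L(\varphi):=\sum_{t=1}^{T(\varphi)}N(t\varphi).
\end{equation}

\begin{proposition}\label{prop:cube}
There are $\varphi_1>0$ and $C_3>0$ with the following property. Let $0<\varphi\le\varphi_1$, and let $Q$ be a cube of side at least
\[
\ell(\varphi):=\exp(C_3L(\varphi)).
\]
Then there is a piecewise affine function $g:Q\to\R$ with $g=0$ on $\partial Q$ and $|\nabla g|\le1$, whose graph $\Gamma$ satisfies
\[
\mathcal H^{d-1}(\Gamma)\le(1+C\varphi^2)|Q|,\qquad\mathcal H^{d-1}(\Gamma\setminus\Sigma)\le C\varphi^2|Q|.
\]
\end{proposition}

\begin{proof}
Write $T=T(\varphi)$. Choose $\varphi_1$ so small that $T\varphi\le\varphi_0$ and $C_2T^2\varphi\le1$ whenever $\varphi\le\varphi_1$. Put $k_t:=\lceil C_2\lambda^{N(t\varphi)}\varphi^{-3}\rceil$. Since $L(\varphi)\ge1/\varphi$, we have
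\[
\log(k_1\cdots k_T)\le CL(\varphi)+C\log^2(1/\varphi)\le C_3L(\varphi)
\]
for a suitable $C_3$.

Start with $g=0$, and declare $Q$ to be \emph{active}. At the beginning of stage $t\in\{1,\dots,T\}$, all active cubes will have a common side of length at least $k_t\cdots k_T$, and $g$ will be affine on each of them, with gradient at most $C_2(t-1)^2\varphi$ in norm. During stage $t$ we modify $g$ on each active cube by Lemma~\ref{lem:step}, with tolerance $t\varphi$, with $\eta=\varphi^2$ and with $k=k_t$. A subcube is \emph{finished} if the new graph over it lies in $\Sigma$. An unfinished subcube becomes active if $g$ is affine on it, and is \emph{discarded} otherwise. Finished and discarded cubes are never modified again. Boundary values are preserved, so $g$ stays continuous. After stage $t$ we have $|\nabla g|\le C_2t^2\varphi\le1$, so the construction can continue.

The cubes active in stage $t$ have total measure at most $(1-c_2)^{t-1}|Q|$. Sorting the points of $Q$ by the last stage in which they were active, we obtain for the final function
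\[
\int_Q|\nabla g|^2\le\sum_{t\ge1}(C_2t^2\varphi)^2(1-c_2)^{t-1}|Q|\le C\varphi^2|Q|.
\]
This yields the first estimate. The cubes which were discarded, or which are still active after stage $T$, have total measure at most
\[
\varphi^2\sum_{t\ge1}(1-c_2)^{t-1}|Q|+(1-c_2)^T|Q|\le C\varphi^2|Q|.
\]
As $|\nabla g|\le1$, the second estimate follows.
\end{proof}

\section{Lengths and Surface Areas}\label{sec:area}

The small part of the graph which misses the skeleton can be repaired at a cost proportional to its size. Throughout this section, $0<\varphi\le\varphi_1$ and $N(\varphi)<\infty$. We begin with the plane.

\begin{proposition}\label{prop:path}
Let $d=2$. If $x,y\in\Sigma$ and $|x-y|\ge\ell(\varphi)$, then
\[
d_\Sigma(x,y)\le(1+C\varphi^2)|x-y|.
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:cube} to the segment from $x$ to $y$. The set $\Gamma\setminus\Sigma$ consists of finitely many arcs. Each lies in the interior of one tile and ends on its boundary. Any two boundary points of the convex polygon $S$ are joined within its boundary by a path of length at most $C$ times their distance. Replacing every arc by such a path increases the length of $\Gamma$ by at most $C\varphi^2|x-y|$.
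\end{proof}

In general dimension we approximate solids by unions of tiles. We write $\Per(A)$ for the perimeter of $A$, which for a polyhedral set is its surface area, and $\Per(A;U)$ for the part of it in $U$. We use the following consequence of the Poincar\'e inequality and the trace theorem for functions of bounded variation \cite[Thms~3.44 and 3.87]{AFP}. For a tile $\tau$ and a set $A$ of finite perimeter, let $e_\tau=1$ if $|A\cap\tau|\ge|\tau|/2$, and $e_\tau=0$ otherwise. Then the inner trace of $1_A$ satisfies
\begin{equation}\label{eq:trace}
\int_{\partial\tau}|1_A-e_\tau|\,\mathrm d\mathcal H^{d-1}\le C\Per(A;\operatorname{int}\tau).
\end{equation}

\begin{proposition}\label{prop:poly}
Let $P$ be a finite union of convex $d$-polytopes. Suppose that $\partial P$ is divided into $J$ convex $(d-1)$-polytopes of diameter at most $\Delta$. Then there is a finite union $A$ of tiles, which agrees with $P$ outside the $C\ell(\varphi)$-neighbourhood of $\partial P$, such that
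\[
\Per(A)\le(1+C\varphi^2)\Per(P)+CJ\Delta^{d-2}\ell(\varphi).
\]
\end{proposition}

\begin{proof}
Write $\ell=\ell(\varphi)$. In the hyperplane of each of the $J$ pieces, take a grid of mesh $\ell$ and retain the cubes contained in the piece. The uncovered part of the piece is within distance $\sqrt d\,\ell$ of its relative boundary. By convexity, this part has area at most $C\Delta^{d-2}\ell$.

For each retained cube $Q$, let $\Gamma_Q$ be the graph from Proposition~\ref{prop:cube}, and let $E_Q$ be the region between $Q$ and $\Gamma_Q$. Let $A_0$ be the symmetric difference of $P$ and all the $E_Q$. Boundaries of polyhedral sets add modulo $2$, and the boundary of $E_Q$ is $Q+\Gamma_Q$. So the essential boundary of $A_0$ is contained, up to an $\mathcal H^{d-1}$-null set, in the union of the graphs $\Gamma_Q$ and the uncovered part of $\partial P$. With $\beta:=\varphi^2\Per(P)+J\Delta^{d-2}\ell$, we get
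\[
\Per(A_0)\le\Per(P)+C\beta,\qquad\Per(A_0;\R^d\setminus\Sigma)\le C\beta.
\]

Let $A$ be the union of the tiles $\tau$ with $|A_0\cap\tau|\ge|\tau|/2$. Almost every point of $\Sigma$ lies in exactly two tiles. At such a point, the jump of $1_A$ is at most the jump of $1_{A_0}$ plus the two integrands which \eqref{eq:trace} assigns to $A_0$ and these tiles. Summing \eqref{eq:trace} over all tiles gives $\Per(A)\le\Per(A_0)+C\beta$. Finally, all $E_Q$ lie within distance $C\ell$ of $\partial P$, and tiles have diameter at most $C\ell$. Hence $A$ and $P$ agree outside a neighbourhood of the stated size.
\end{proof}

\begin{theorem}\label{thm:dense}
Let $\mathcal T$ be a substitution tiling of $\R^d$ with dense normals. Then the following hold.
\begin{itemize}
\item[i)] For every bounded set $E$ of finite perimeter, there are finite unions $A_h$ of tiles of the rescaled tiling $h\mathcal T$ such that $|A_h\triangle E|\to0$ and $\Per(A_h)\to\Per(E)$ as $h\to0$.
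\item[ii)] For every convex body $K$ there is a constant $C_K$ with the following property. If $\varphi\le\varphi_1$ and $\log R\ge C_KL(\varphi)$, then for every congruent copy $K'$ of $RK$ there is a finite union $A$ of tiles with
\[
|A\triangle K'|\le C_K\varphi^2|K'|,\qquad\Per(A)\le(1+C_K\varphi^2)\Per(K').
\]
\end{itemize}
\end{theorem}

\begin{proof}
i). By Remark~\ref{rem:N}~(iii), $\ell(\varphi)$ is always finite. Let first $E$ be polyhedral, fix $\varphi$, and apply Proposition~\ref{prop:poly} to $h^{-1}E$. After rescaling, we obtain sets which converge to $E$ in measure and have perimeter at most $(1+C\varphi^2)\Per(E)+O(h)$. A general $E$ is a limit in measure of polyhedral sets whose perimeters tend to $\Per(E)$, see \cite[Ch.~13]{Ma}. A diagonal argument now gives sets $A_h\to E$ with $\limsup\Per(A_h)\le\Per(E)$. Lower semicontinuity of the perimeter completes the proof.

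ii). In this part, constants may depend on $K$. Place the origin in the interior of $K$. Intersecting the supporting half-spaces of $(1-\varphi^2)K$ whose normals form a $c\varphi^2$-net of the sphere, we obtain a polytope between $(1-\varphi^2)K$ and $K$ with $J\le C\varphi^{-2d}$ facets. Let $P\subseteq K'$ be the corresponding copy. Then $|K'\setminus P|\le C\varphi^2R^d$, and $\Per(P)\le\Per(K')$ by convexity. Since $L(\varphi)\ge1/\varphi$, a large $C_K$ ensures $\ell(\varphi)\le\varphi^{2d+2}R$. Both estimates now follow from Proposition~\ref{prop:poly} with $\Delta=CR$.
\end{proof}

\section{Rates for Pinwheel and Quaquaversal Tilings}\label{sec:rates}

It remains to estimate alignment times. We start with the pinwheel substitution. Put $\gamma:=\arctan(1/2)$. For real $M\ge1$, let
\[
\delta(M):=\max_{\theta\in\R}\ \min_{m\in\Z,\ |m|\le M}\dist\big(\theta-m\gamma,\tfrac\pi2\Z\big).
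\]
This function is non-increasing, and counting points gives
\begin{equation}\label{eq:count}
\delta(M)\ge\frac{\pi}{4(2M+1)}.
\end{equation}
Since $e^{2i\gamma}=(3+4i)/5$ is not a root of unity, $\gamma/\pi$ is irrational, and $\delta(M)\to0$. The \emph{irrationality exponent} $\mu$ of $\gamma/\pi$ is the supremum of all $\nu$ such that $|\gamma/\pi-a/q|<q^{-\nu}$ for infinitely many fractions $a/q$. It is finite by the theory of linear forms in logarithms \cite{Ba}, see \cite[Sec.~2.2]{Cai}.

\begin{lemma}\label{lem:walk}
For the pinwheel substitution, $\delta(M)\le\varphi\le1$ implies $N(\varphi)\le CM^2$.
\end{lemma}

\begin{proof}
We may assume that $M$ is an integer. Let $\chi_i=1$ if $S_i$ has the handedness of $S$, and $\chi_i=-1$ otherwise. By Example~\ref{ex:pin}, we have $\chi_{i+1}=\chi_i$ with probability $2/5$, independently of the past. Modulo $\pi/2$, the legs of $S_i$ have direction $-m_i\gamma$, where $m_i:=\chi_0+\dots+\chi_{i-1}$. The four unit normals of the legs realise all directions in this class. Hence, for a given $v$, there is an integer $m_*$ with $|m_*|\le M$ such that $S_i$ is $(v,\varphi)$-aligned whenever $X_i:=m_i-m_*$ vanishes. Let
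\[
V_n:=\#\{0\le i<n\mid X_i=0\},\qquad K:=\lceil1/\varphi\rceil.
\]
By \eqref{eq:count} we have $K\le CM$.

Put $Y_i:=X_i+\frac56\chi_i$. Its increment is $\chi_i$ with probability $2/5$ and $-\frac23\chi_i$ with probability $3/5$. So $Y_n$ and $Y_n^2-\frac23n$ are martingales. Next define $U_i:=|Y_i|$ if $X_i\ne0$, and $U_i:=\frac16$ if $X_i=0$. Note that $X_{i+1}=X_i+\chi_i$ is known at time $i$. There are three cases.
\begin{itemize}
\item If $X_i\ne0$ and $X_{i+1}\ne0$, then $Y_i$ and $Y_{i+1}$ both have the sign of $X_i$. The conditional mean of $U_{i+1}$ is thus $U_i$.
\item If $X_{i+1}=0$, then $Y_i=-\frac16\chi_i$, and $U_i=U_{i+1}=\frac16$.
\item If $X_i=0$, then $U_{i+1}=\chi_iY_{i+1}$ has conditional mean $\frac56=U_i+\frac23$.
\end{itemize}
Therefore $U_n-\frac23V_n$ is a martingale, too.

Let $H:=4(M+K+1)+1$, and let $\sigma$ be the first time $n$ at which $V_n=K$ or $|X_n|=H$. Optional stopping gives
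\[
\E\sigma\le\tfrac32(H+1)^2,\qquad\E U_\sigma\le U_0+\tfrac23K\le M+K+1.
\]
If $|X_\sigma|=H$, then $U_\sigma\ge H-1$. By Markov's inequality, each of the events $\sigma>6(H+1)^2$ and $|X_\sigma|=H$ thus has probability at most $1/4$. Outside of them, $V_n$ reaches $K$ by time $6(H+1)^2\le CM^2$.
\end{proof}

\begin{theorem}\label{thm:pin}
There are absolute constants $c,C>0$ such that, for all large $D$, the excess \eqref{eq:excess} of every pinwheel tiling satisfies
\begin{equation}\label{eq:main}
c\,\delta(C\log D)^2\le\varepsilon(D)\le C\,\delta\Big(c\sqrt{\log D/\log\log D}\,\Big)^2.
\end{equation}
In particular, the following hold.
\begin{itemize}
\item[i)] As $D\to\infty$, we have $c\,(\log D)^{-2}\le\varepsilon(D)\le(\log D)^{-1/(\mu-1)+o(1)}$.
\item[ii)] Along some sequence $D\to\infty$, we have $\varepsilon(D)\le C\log\log D/\log D$.
\item[iii)] Along some sequence $D\to\infty$, we have $\varepsilon(D)\ge(\log D)^{-2/(\mu-1)-o(1)}$.
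\end{itemize}
\end{theorem}

\begin{remark}
(i) By i) and iii), the supremum of all $\kappa$ with $\varepsilon(D)=O((\log D)^{-\kappa})$ lies between $1/(\mu-1)$ and $2/(\mu-1)$. The factor of two has a simple origin. A supertile of order $n$ contains about $n$ tile orientations, and the lower bound allows a path to use all of them. Our paths rely on the roughly $\sqrt n$ orientations visited by a typical sequence $S_0,\dots,S_n$.

(ii) Using Theorem~\ref{thm:dense} ii) in place of Proposition~\ref{prop:path}, the proof gives the same upper bound for the isoperimetric deficit of suitable unions of tiles which approximate a disc of radius $D$.
\end{remark}

\begin{proof}
We begin with the upper bound in \eqref{eq:main}. Let $M:=\alpha\sqrt{\log D/\log\log D}$ with $0<\alpha\le1$, and put $\varphi:=\delta(M)$. For $D$ large we have $M\ge1$ and $\varphi\le\varphi_1$, and \eqref{eq:count} gives $T(\varphi)\le C\log\log D$. By Lemma~\ref{lem:walk} and monotonicity of $N$,
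\[
L(\varphi)\le T(\varphi)N(\varphi)\le C\alpha^2\log D,
\]
with $C$ independent of $\alpha$. For a sufficiently small $\alpha$ we obtain $\ell(\varphi)\le D$. Proposition~\ref{prop:path} then yields $\varepsilon(D)\le C\varphi^2$.

For the lower bound, fix a vertex $x$, let $B$ be the open disc of radius $4D$ about $x$, and let $n$ be minimal with $\lambda^n\ge D$. Boundedly many supertiles of order $n$ meet $B$. Any two of them are joined by a chain of such supertiles in which consecutive members share a boundary segment, as is seen by following a generic segment in $B$. Consider directions modulo $\pi/2$. The hypotenuse of a triangle differs from its legs by $\pm\gamma$. So the leg directions of consecutive members of a chain differ by $m\gamma$ with $|m|\le2$, while those of a supertile and its children differ by $\pm\gamma$. Hence there is an angle $\psi$ such that all tile edges meeting $B$ have directions $\psi+m\gamma$ with $|m|\le n+C$.

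Put $\delta:=\delta(n+C)$, and choose a unit vector $u$ whose direction has distance $\delta$ from this set of directions. Take a vertex $y$ within distance $3$ of $x+(D+3)u$. Then $D\le|x-y|\le D+6$. The angle between $y-x$ and $u$ is $O(1/D)$, which by \eqref{eq:count} is less than $\delta/2$ for large $D$. Every edge meeting $B$ thus makes an angle of at least $\delta/2$ with the line through $x$ and $y$. Projecting to this line shows that a path from $x$ to $y$ in $\Sigma\cap B$ has length at least
\[
|x-y|/\cos(\delta/2)\ge(1+\delta^2/8)|x-y|.
\]
A path which leaves $B$ has length at least $4D$ and obeys the same bound. This proves \eqref{eq:main}.

To deduce i)--iii), let $a_j/q_j$ be the continued fraction convergents of $2\gamma/\pi$. We use the standard facts
\[
\Big|\frac{2\gamma}\pi-\frac{a_j}{q_j}\Big|<\frac1{q_jq_{j+1}},\qquad\limsup_{j\to\infty}\frac{\log q_{j+1}}{\log q_j}=\mu-1.
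\]
The number $2m\gamma/\pi$ differs from $ma_j/q_j$ by at most $1/q_j$ if $|m|\le q_j$, and by at most $1/(4q_j)$ if $|m|\le q_{j+1}/4$. Since $a_j$ and $q_j$ are coprime, it follows that
\begin{equation}\label{eq:cf}
\delta(q_j)\le\frac3{q_j},\qquad\delta\Big(\frac{q_{j+1}}4\Big)\ge\frac{\pi}{8q_j}.
\end{equation}
For $q_j\le M<q_{j+1}$, the first inequality gives $\delta(M)\le3/q_j\le M^{-1/(\mu-1)+o(1)}$. Together with \eqref{eq:count} and \eqref{eq:main}, this proves i). For ii), choose $D$ such that the argument of $\delta$ on the right of \eqref{eq:main} equals $q_j$. For iii), choose $D$ such that the argument on the left equals $q_{j+1}/4$. Then apply \eqref{eq:cf} along a sequence of indices $j$ which realises the upper limit.
\end{proof}

In higher dimensions, orientations can equidistribute exponentially fast. Consider the operator
\[
\mathcal Pf(v):=\frac1p\sum_{i=1}^pf(r_i^{-1}v)
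\]
on $L^2$ of the unit sphere with normalised surface measure. We say that the substitution has a \emph{spectral gap} if $\mathcal P$ has norm $\vartheta<1$ on the functions of mean zero.

\begin{lemma}\label{lem:gap}
If the substitution has a spectral gap, then $N(\varphi)\le C\varphi^{-d}$ for $0<\varphi\le1$.
\end{lemma}

\begin{proof}
Fix a unit normal $w$ of a facet of $S$, and let $f(v):=\max\{0,1-|v-w|/\varphi\}$. Its mean $m$ lies between $c\varphi^{d-1}$ and $C\varphi^{d-1}$. The function $\mathcal P^if$ is $(1/\varphi)$-Lipschitz, and $\|\mathcal P^if-m\|_2\le\vartheta^i$. If $|\mathcal P^if-m|$ exceeds $m/2$ at some point, then it exceeds $m/4$ on a cap of radius $m\varphi/4$, which forces $\vartheta^i\ge c\varphi^C$. Hence there is an integer $i_0\le C\log(2/\varphi)$ such that $m/2\le\mathcal P^if\le2m$ everywhere, for all $i\ge i_0$.

The vectors $v_i:=(r_{\omega_1}\cdots r_{\omega_i})^{-1}v$ form a Markov chain with transition operator $\mathcal P$. If $f(v_i)>0$, then $S_i$ is $(v,\varphi)$-aligned. Let
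\[
n:=i_0+\lceil4/(m\varphi)\rceil\le C\varphi^{-d},\qquad V:=\sum_{i<n}f(v_i).
\]
For every starting vector we have $2/\varphi\le\E V\le C/\varphi$. The Markov property then gives $\E V^2\le(C/\varphi)\E V$. By the Paley--Zygmund inequality, $V\ge1/\varphi$ with probability at least $c$, again for every starting vector. Since $f\le1$, this event implies that at least $1/\varphi$ of $S_0,\dots,S_{n-1}$ are aligned. A bounded number of consecutive blocks of length $n$ raises the probability to $1/2$.
\end{proof}

For our second example we use the theorem of Bourgain and Gamburd \cite{BG1,BG2}. If finitely many elements of $SU(2)$ have algebraic entries and generate a dense subgroup, then averaging over these elements and their inverses defines an operator on the mean zero functions in $L^2(SU(2))$ whose spectrum does not contain $1$.

\begin{theorem}\label{thm:qq}
Every quaquaversal tiling has the approximation property of Theorem~\ref{thm:dense} i). Moreover, for every convex body $K\subset\R^3$ there is a constant $C_K$ such that, for all large $R$, every congruent copy $K'$ of $RK$ admits a finite union $A$ of tiles with
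\[
\frac{|A\triangle K'|}{|K'|}\le\frac{C_K}{(\log R)^{2/3}},\qquad\frac{\Per(A)}{\Per(K')}\le1+\frac{C_K}{(\log R)^{2/3}}.
\]
\end{theorem}

\begin{proof}
By Example~\ref{ex:qq} the substitution has dense normals, which gives the first claim.

Suppose that there is no spectral gap. Then there are functions $u_j$ of mean zero and norm one with $\|\mathcal Pu_j\|_2\to1$. Expanding $\|\mathcal Pu_j\|_2^2$ shows that the mutual distances of the eight functions $u_j\circ r_i^{-1}$ tend to zero. One of the $r_i$ is the identity, so $\|u_j\circ r_i^{-1}-u_j\|_2\to0$ for every $i$. Lift the $u_j$ to functions on $SU(2)$, and the $r_i$ to elements of $SU(2)$. These elements have algebraic entries and generate a dense subgroup. The lifted functions are almost invariant under them, which contradicts the theorem of Bourgain and Gamburd.

Lemma~\ref{lem:gap} and \eqref{eq:L} now give
\[
L(\varphi)\le C\sum_{t\ge1}(t\varphi)^{-3}\le C\varphi^{-3}.
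\]
The second claim follows from Theorem~\ref{thm:dense} ii), with $\varphi$ a sufficiently large constant multiple of $(\log R)^{-1/3}$.
\end{proof}

\end{document}
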